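\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,tikz}
\usepackage[colorlinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{result}{Result}
\newcommand{\Id}{\mathds{1}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ext}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}

\begin{document}
\title{The communication threshold for self-testing the toric code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-test identifies a quantum state from measurement statistics, and usually requires that the devices do not communicate.
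It was recently shown that the code space of the $L\times L$ toric code can be self-tested even if every device secretly learns all inputs within distance $r\leq (L-3)/6$. The limit was conjectured to be $r=L/2-1$, about half of the network diameter $L$.
We disprove this conjecture and locate the threshold.
For every $L\geq16$, a self-test with single-qubit Pauli measurements exists if and only if $r\leq L-1$ for odd $L$, and $r\leq L-2$ for even $L$. No choice of measurements tolerates $r=L$.
Errors of size $\epsilon$ in the statistics certify a distance $\cO(L^2\sqrt{\epsilon}/(L-r))$ from the code space.
We also find the exact threshold of the planar surface code, for arbitrary measurements.
\end{abstract}

Some quantum correlations can be produced in essentially one way, so that observing them certifies the underlying state without any trust in the devices. Such \emph{self-tests}~\cite{MY,SB} also exist for entangled subspaces, among them the code space of the toric code~\cite{Baccari,Hart}.

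Their soundness rests on each device being ignorant of the inputs of the others, which is hard to guarantee in a large network. Barrett \emph{et al.}~\cite{Barrett} introduced a weaker assumption, under which each device may learn the inputs within a distance $r$. Some graph states remain nonlocal in this model~\cite{Barrett,Meyer23}, a fact that lies behind the quantum advantage of shallow circuits~\cite{BGK}. Meyer \emph{et al.}~\cite{Meyer26} then showed that certain graph states can be self-tested in it.

The closest work to ours is by Fr\'oes, Wei, de Gois, Rochette and Renou~\cite{Froes}, who obtained the first such result for a subspace. They self-test the toric code on any lattice of size $L\geq 6r+3$, with noise robustness $\cO(L^2\sqrt\epsilon)$. By integer programming, they also find protocols with $L=2r+2$ for $r\leq9$, and one for a $4\times4$ surface code with $r=1$. They conjecture that $2r+2$ is the smallest possible size of the torus for every $r$. As the network has diameter $L$, this would put the limit of self-testing at half of the diameter.

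Here we show that self-testing survives almost up to the full diameter. For every $L\geq16$, we give a protocol with Pauli measurements that tolerates communication up to the distance
\begin{equation}
 r^\star(L)=\begin{cases}L-1,& L\text{ odd},\\ L-2,& L\text{ even}.\end{cases}
\end{equation}
For odd $L$, each device may then know all but $2L-1$ of the $2L^2$ inputs. We first certify that two operators spread over many parties anticommute (Section~\ref{sec:magic}), and then transfer this relation to the individual parties (Section~\ref{sec:comm}). No Pauli protocol goes beyond $r^\star(L)$, and for odd $L$ no protocol of any kind does. The conjecture of~\cite{Froes} therefore fails for every $r\geq8$. The noise robustness is $\cO(L\sqrt\epsilon)$ when $r$ is a fixed fraction of $L$, and $\cO(L^2\sqrt\epsilon)$ at the threshold (Section~\ref{sec:noise}). The same construction gives the exact threshold for every surface code of distance at least $16$ (Section~\ref{sec:surface}). All proofs are analytical.

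\section{Preliminaries}

\subsection{Toric code}

The toric code~\cite{Kitaev} has one qubit, and here one party, on each edge of a periodic $L\times L$ square lattice with vertices $(i,j)$. The star $A_v$ is the product of $X$ over the edges at a vertex $v$, and the plaquette $B_f$ is the product of $Z$ over the edges of a face $f$. The code space $\mathcal C$ is their common $+1$ eigenspace.

We write $+$ for the symmetric difference of sets. For a set $U$ of vertices, $\delta U$ is the set of edges with exactly one endpoint in $U$, so that $\delta(U+U')=\delta U+\delta U'$. A \emph{boundary} is a set $\gamma$ of edges that bounds a set of faces. The stabilizers are the operators $Z(\gamma)X(\delta U)$, where $Z(\gamma)=\prod_{e\in\gamma}Z_e$ and likewise for $X$. The number $|\gamma\cap\delta U|$ is always even.

We locate each party at twice the midpoint of its edge. This is a point $(a,b)\in\mathbb Z_{2L}^2$ with $a+b$ odd, and we call $a$ its \emph{column} and $b$ its \emph{row}. Rows and columns always refer to these doubled coordinates. In the communication graph of~\cite{Froes}, neighbors differ by $(\pm1,\pm1)$. By Lemma~1 of that work, the graph distance is the larger of the cyclic distances between the columns and between the rows.

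Two parties are \emph{blind} to each other if their distance exceeds $r$. Setting
\begin{equation}
 c=L-r,
\end{equation}
the party at $(a,b)$ is blind precisely to the columns within $c-1$ of $a+L$ and to the rows within $c-1$ of $b+L$.

\subsection{Self-testing}

We work in the model of~\cite{Barrett,Meyer26,Froes}. A \emph{setting} $\bx$ gives each party an input $X$, $Y$ or $Z$. In the \emph{reference experiment} (RE), the parties measure these Pauli operators on a state of $\mathcal C$, without communicating. In a \emph{physical experiment} (PE), they share an unknown state with purification $\ket\Psi$, and party $e$ measures an observable $\tO_e(\bx)$ on its own system. By Naimark dilation we may take $\tO_e(\bx)^2=\Id$. The only assumption is that $\tO_e(\bx)$ does not depend on the inputs of the parties to which $e$ is blind. As in those works, messages may depend on inputs and shared randomness, but not on measurement outcomes.

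A \emph{submeasurement} is the product of the outputs of a set $\sigma$ of parties, and is described by $\tO_\sigma(\bx)=\prod_{e\in\sigma}\tO_e(\bx)$.

\begin{definition}[Self-testing subspaces~\cite{Baccari,Froes}]
A protocol is a finite list of submeasurements whose expectation values in the RE are constant over $\mathcal C$. A PE $\epsilon$-simulates the RE if it reproduces each of these values within $\epsilon$. The protocol self-tests $\mathcal C$ against communication up to distance $r$ if every PE that $0$-simulates the RE admits local isometries $\Phi_e:\mathcal H_e\to\mathbb C^2\otimes\mathcal H''_e$ such that, for $\Phi=\bigotimes_e\Phi_e$, the state of the extracted qubits in $\Phi\ket\Psi$ is supported on $\mathcal C$.
\end{definition}

In our impossibility results we also consider REs with arbitrary local measurements, with finitely many inputs and outputs. Our own protocols use only submeasurements of the following kind.

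\begin{definition}[Tests]
Let $\gamma$ be a boundary and $U$ a set of vertices. Suppose that $\bx$ equals $Z$ on $\gamma\setminus\delta U$, $X$ on $\delta U\setminus\gamma$, and $Y$ on $\gamma\cap\delta U$. The associated test is
\begin{equation}
 \tS(\bx;\gamma,U)=(-1)^{|\gamma\cap\delta U|/2}\,\tO_{\gamma\cup\delta U}(\bx),
\end{equation}
and $\gamma\cup\delta U$ is its support.
\end{definition}

Since $ZX=iY$, in the RE a test equals the stabilizer $Z(\gamma)X(\delta U)$ and has value $1$.

\begin{definition}[Certified operators]
An operator is certified at cost $K$ if, in every PE, it equals a product of at most $K$ tests of the protocol.
\end{definition}

Tests square to $\Id$, so the certified operators form a group. They all fix $\ket\Psi$ when $\epsilon=0$. The next observation lets us compute modulo certified operators.

\begin{lemma}\label{lem:normal}
Let $G$ be a group of unitaries with a given set of generators. Suppose that every noncentral generator $g$ has a \emph{partner}, meaning a unitary $g'$ that commutes with $G$ and for which $g'g$ is certified. Then the certified elements of $G$ form a normal subgroup.
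\end{lemma}
\begin{proof}
For $w\in G$ we have $g^{\pm1}wg^{\mp1}=(g'g)^{\pm1}w(g'g)^{\mp1}$.
\end{proof}

Each conjugation adds twice the cost of $g'g$. A computation of bounded length in the quotient group thus has a cost bounded by a constant times the largest cost among the relations and partners it uses.

Let $\mathbf X$ and $\mathbf Z$ be the settings in which all inputs are $X$ and $Z$, respectively. They realize the canonical contexts of~\cite{Froes}. We put
\begin{equation}
 \widetilde X_e=\tO_e(\mathbf X),\qquad \widetilde Z_e=\tO_e(\mathbf Z),\qquad \kappa_e=\widetilde Z_e\widetilde X_e\widetilde Z_e\widetilde X_e .
\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that a protocol tests every star in the setting $\mathbf X$ and every plaquette in the setting $\mathbf Z$, and that $-\kappa_e$ is certified at cost $K$ for every $e$. Then any PE that $\epsilon$-simulates the RE admits a product $\Phi$ of local isometries with
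\begin{equation}
 \bigl\lVert(\Id-\Pi_{\mathcal C})\Phi\ket\Psi\bigr\rVert\leq(2K+1)L\sqrt\epsilon,
\end{equation}
where $\Pi_{\mathcal C}$ projects the extracted qubits onto $\mathcal C$. In particular, the protocol self-tests $\mathcal C$.
\end{proposition}

This is the criterion used in~\cite{McKague,Meyer26,Froes}, with a bound that improves that of~\cite{Froes} by a factor of order $L$. It is proved in Appendix~\ref{app:criterion}.

\section{A magic square against classical communication}\label{sec:magic}

The certificates of~\cite{Froes} multiply four tests, arranged so that the observables of all parties but one cancel in pairs. We use longer products, which realize the relations of the Mermin--Peres magic square~\cite{Mermin,Peres} between two distant parts of the lattice. It is well known that these relations force anticommutation~\cite{Wu,CLS}, and a magic square played across a lattice also appears in~\cite{BGKT}. The difficulty here is that each party may see almost every input that encodes the two questions. We handle it by encoding each question redundantly, so that every party misses at least one piece.

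In this section and the next, $L\geq16$ and $r\leq r^\star(L)$. Hence $c\geq1$, and $c\geq2$ if $L$ is even.

\subsection{Three paths}

Let $M=\lceil L/2\rceil+6$, so that $14\leq M\leq L-2$. We work in the planar patch of vertices $0\leq i,j\leq M$. A path \emph{zigzags in the lane} $\{h,h+1\}$ if it alternates between a step to the right and a vertical step to the other height $j$ of the lane, beginning with a step to the right. We start three paths at the vertex $p=(0,2)$:
\begin{itemize}
\item $P_1$ steps down to $(0,1)$ and then zigzags in the lane $\{0,1\}$;
\item $P_2$ goes up to $(0,4)$ and then zigzags in the lane $\{4,5\}$;
\item $P_3$ zigzags in the lane $\{2,3\}$.
\end{itemize}
The \emph{first half} of each path ends when it first reaches the line $i+j=M$. The \emph{second half} is its mirror image under $(i,j)\mapsto(M-j,M-i)$. We obtain three paths from $p$ to $q=(M-2,M)$ that share no other vertex (Fig.~\ref{fig:theta}).

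Let $\Theta$ be the set of their edges and $W$ the set of their vertices. For $m\in\{1,2,3\}$, let $y_m$ be the first edge of $P_m$, and let $\gamma_m$ be the cycle formed by the two paths other than $P_m$. Each $\gamma_m$ is a boundary, and $\gamma_1+\gamma_2+\gamma_3=\emptyset$.

\begin{figure}[t]
\centering
\newcommand{\halfpaths}{%
 \draw[very thick,orange] (0,2)--(0,1) \foreach \s in {1,...,6}{-- ++(1,0) -- ++(0,-1) -- ++(1,0) -- ++(0,1)} -- ++(1,0);
 \draw[very thick,blue] (0,2)--(0,4) \foreach \s in {1,...,4}{-- ++(1,0) -- ++(0,1) -- ++(1,0) -- ++(0,-1)} -- ++(1,0) -- ++(0,1);
 \draw[very thick,black] (0,2) \foreach \s in {1,...,5}{-- ++(1,0) -- ++(0,1) -- ++(1,0) -- ++(0,-1)} -- ++(1,0) -- ++(0,1);
 \foreach \h in {0,3,5}{\filldraw[fill=white] (3.5,\h) circle (.22);}}
\begin{tikzpicture}[scale=.42]
 \fill[green!12] (-.5,-.5) rectangle (15.5,5.5);
 \fill[red!10] (8.5,5.5) rectangle (14.5,15.5);
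 \draw[gray!35] (-.5,-.5) grid (15.5,15.5);
 \halfpaths
 \begin{scope}[cm={0,-1,-1,0,(14,14)}]\halfpaths\end{scope}
 \fill (0,1.5) circle (.2); \fill (0,2.5) circle (.2); \fill (.5,2) circle (.2);
 \node at (-1,2) {$p$}; \node at (12,14.8) {$q$};
 \node at (3.5,-1.2) {$\alpha_{m,7}$}; \node at (17,10.5) {$\beta_{m,7}$};
 \node at (16.4,2.5) {$\cA$}; \node at (9.3,14.8) {$\cB$};
\end{tikzpicture}
\caption{The paths $P_1$ (orange), $P_2$ (blue) and $P_3$ (black) for $L=16$. Filled dots mark the edges $y_m$, and open circles mark the switches for $\cK=\{7\}$. The regions $\cA$ and $\cB$ are shaded.}
\label{fig:theta}
\end{figure}

Let $\cA$ be the set of parties in rows $-1,\dots,11$. Let $\cB$ be the set of parties in columns $2M-11,\dots,2M+1$ that are not in $\cA$. Subtracting $L$ from these thirteen columns gives the interval $I=\{1,\dots,13\}$ for even $L$, and $I=\{2,\dots,14\}$ for odd $L$. We choose
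\begin{equation}
 \cK\subseteq\{2,\dots,14\},\qquad n=|\cK|=\left\lceil\frac{13}{2c-1}\right\rceil,
\end{equation}
such that every element of $I$ is within $c-1$ of an element of $\cK$. The value $1$ is never needed, because $c\geq2$ for even $L$.

Each first half ends at a vertex with $i\geq M-5\geq9$, so it has exactly one edge in each of the columns $1,\dots,17$. For $k\in\cK$, let $\alpha_{m,k}$ be the edge of the first half of $P_m$ in column $k$. Let $\beta_{m,k}$ be its mirror image, which lies in row $2M-k$. We call these edges \emph{switches}. None of them is an edge $y_m$.

\begin{lemma}\label{lem:geometry}
Orient the paths from $p$ to $q$.
\begin{enumerate}
\item Every edge with an endpoint in $W$ lies in $\cA\cup\cB$.
\item Every edge at a vertex that precedes some $\alpha_{m,k}$ on $P_m$ lies in $\cA$. Every edge at a vertex that follows some $\beta_{m,k}$ on $P_m$ lies in $\cB$.
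\item Each party in $\cA$ is blind to the whole row $2M-k$ for some $k\in\cK$. Each party in $\cB$ is blind to the whole column $k$ for some $k\in\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
Vertices of first halves have $0\leq j\leq5$, and vertices of second halves have $M-5\leq i\leq M$. This gives item~1 and the first claim of item~2. A vertex preceding $\alpha_{m,k}$ has $i\leq7$, so a vertex following $\beta_{m,k}$ has $7\leq M-7\leq j\leq L-2$. Its edges lie in rows $13,\dots,2L-3$, outside $\cA$. For item~3, a party of $\cB$ in column $a$ has $a-L\in I$, and a party of $\cA$ in row $b$ has $2M-L-b\in I$. We take $k$ within $c-1$ of this number.
\end{proof}

\subsection{Extrapolation}

Different parties are blind to different switches. The next lemma lets us use all of these blind spots together. It is the iterated difference familiar from number-on-the-forehead communication complexity~\cite{BNS}, in a form that needs no commutativity. Related arguments for entangled players are given in~\cite{Bannink}.

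\begin{lemma}[Extrapolation]\label{lem:ext}
There is a fixed word $\Ext_T[F(T)]$ in the symbols $F(T)$, $\emptyset\neq T\subseteq\cK$, containing each of them once with exponent $\pm1$, such that the following hold for unitaries $F(T)$.
\begin{enumerate}
\item If $F(T)=F'(T)F''(T)$, and every $F'(T)$ commutes with every $F''(T')$, then $\Ext_T[F]=\Ext_T[F']\,\Ext_T[F'']$. In particular, $\Ext_T[-F]=-\Ext_T[F]$.
\item Suppose that $F(T)=\bigotimes_eF_e(T)$ is also defined for $T=\emptyset$, and that for every $e$ there is a $k\in\cK$ with $F_e(T\cup\{k\})=F_e(T)$ for all $T$. Then $\Ext_T[F]=F(\emptyset)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\notin T$, put $(\partial_kF)(T)=F(T)F(T\cup\{k\})^{-1}$. Apply all $\partial_k$ in a fixed order and evaluate at $\emptyset$. The result is a word that contains each $F(T)$ once and begins with $F(\emptyset)$. We define $\Ext_T[F]$ by writing this word as $F(\emptyset)\,\Ext_T[F]^{-1}$.

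The factorization in item~1 holds for any word, and the sign follows because $2^n-1$ is odd. For item~2, if $F_e$ does not depend on $k$, then neither do its differences in the other directions, and $\partial_k$ sends them to $\Id$. Hence $\Ext_T[F_e]=F_e(\emptyset)$, and item~1 finishes the proof.
\end{proof}

If every $F(T)$ with $T\neq\emptyset$ is certified, then so is $\Ext_T[F]$. We can therefore certify a relation at $T=\emptyset$ even when no test is available there.

\subsection{The tests}

The \emph{base setting} $\bx^0$ equals $Y$ on $y_1,y_2,y_3$, $Z$ on the rest of $\Theta$, and $X$ everywhere else. For $J\subseteq\{1,2,3\}$ and $R,T\subseteq\cK$, the setting $\bx[J,R;m,T]$ is obtained from $\bx^0$ by giving the input $X$ to the switches
\begin{equation}
 \alpha_{l,k}\quad(l\in J,\ k\in R)\qquad\text{and}\qquad\beta_{m,k}\quad(k\in T).
\end{equation}
It does not depend on $J$ when $R=\emptyset$, nor on $m$ when $T=\emptyset$.

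For an edge $e$ of $P_m$, let $U(e)$ be the set of vertices of $P_m$ that precede $e$, including $p$. If $m',m''$ are the other two indices, then
\begin{equation}\label{eq:cut}
 \delta U(e)\cap\Theta=\{e,y_{m'},y_{m''}\},\qquad \delta W\cap\Theta=\emptyset .
\end{equation}
For nonempty $R$ and $T$, we define $U_m(R)=U(\alpha_{m,\min R})$ and
\begin{equation}
\begin{aligned}
 U'_m(R)&=U_m(R), & V_m(T)&=U(\beta_{m,\min T}) \qquad (m=1,2),\\
 U'_3(R)&=U_1(R)+U_2(R),\quad & V_3(T)&=U(\beta_{3,\min T})+W .
\end{aligned}
\end{equation}
For each $m$, the protocol contains three families of tests:
\begin{equation}\label{eq:tests}
\begin{aligned}
 \text{(a)}\quad&\tS\bigl(\bx[\emptyset,\emptyset;m,T];\ \gamma_m,\ V_m(T)\bigr), && T\neq\emptyset,\\
 \text{(b)}\quad&\tS\bigl(\bx[\{m\},R;m,T];\ \gamma_m,\ U_m(R)\bigr), && R\neq\emptyset,\ T\text{ arbitrary},\\
 \text{(c)}\quad&\tS\bigl(\bx[\{1,2\},R;m,T];\ \emptyset,\ U'_m(R)+V_m(T)\bigr), && R,T\neq\emptyset .
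\end{aligned}
\end{equation}
Equation~\eqref{eq:cut} shows that these are valid tests, since all inputs outside $\Theta$ are $X$. In (a) and (b), only $P_m$ is modified, and the cut meets $\Theta$ in a switch with input $X$ and in the two edges of $\gamma_m$ with input $Y$. In (c), the cut meets $\Theta$ only in switches with input $X$, because the edges $y_l$ cancel.

We now split the supports between $\cA$ and $\cB$. The sets $V_m(T)+V_m(T')$ and $V_1(T)+V_2(T)+V_3(T)$ consist of vertices that follow a switch $\beta$. By Lemma~\ref{lem:geometry}, the set $\xi_m=\delta V_m(T)\cap\cA$ is therefore independent of $T$, and $\xi_1+\xi_2+\xi_3=\emptyset$. The same lemma gives $\delta U_m(R)\subseteq\cA$. The signs and supports are thus as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
 Family & Sign & Support in $\cA$ & Support in $\cB$\\\hline
 (a) & $-$ & $(\gamma_m\cap\cA)+(\xi_m\setminus\Theta)$ & $(\gamma_m\cap\cB)\cup(\delta V_m(T)\cap\cB)$\\
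 (b) & $-$ & $(\gamma_m\cap\cA)\cup\delta U_m(R)$ & $\gamma_m\cap\cB$\\
 (c) & $+$ & $\xi_m+\delta U'_m(R)$ & $\delta V_m(T)\cap\cB$
\end{tabular}
\end{center}
We use three features of this table. No support in $\cA$ depends on $T$. In (a) and in (c), the supports in $\cA$ for $m=1,2,3$ add up to $\emptyset$. Finally, $\gamma_m\cap\cB$ is disjoint from $\delta V_m(T)$ for every $T$.

\subsection{The relations}

Consider the following unitaries on $\cB$:
\begin{align}
 \sZ_m(J,R)&=\Ext_T\bigl[\tO_{\gamma_m\cap\cB}(\bx[J,R;m,T])\bigr],\\
 \sX_m(J,R)&=\Ext_T\bigl[\tO_{\delta V_m(T)\cap\cB}(\bx[J,R;m,T])\bigr],\label{eq:Xdef}\\
 \sZ^0_m(J,R)&=\tO_{\gamma_m\cap\cB}(\bx[J,R;m,\emptyset]).
\end{align}
We drop the arguments when $R=\emptyset$.

We first apply $\Ext_T$ to each family. By item~3 of Lemma~\ref{lem:geometry} and by Lemma~\ref{lem:ext}, the factor on $\cA$ is replaced by its value at $T=\emptyset$. We call this value $a_m$, $b_m(R)$ and $c_m(R)$ for the three families. For $R\neq\emptyset$, the operators
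\begin{equation}\label{eq:first}
\begin{gathered}
 -a_m\,\sZ_m\sX_m,\qquad c_m(R)\,\sX_m(\{1,2\},R),\\
 -b_m(R)\,\sZ_m(\{m\},R),\qquad -b_m(R)\,\sZ^0_m(\{m\},R)
\end{gathered}
\end{equation}
are then certified, the last one being the test (b) with $T=\emptyset$.

The operators $a_1,a_2,a_3$ belong to one setting, and their supports add up to $\emptyset$. They are therefore commuting involutions with product $\Id$. The same holds for $c_1(R),c_2(R),c_3(R)$. Multiplying operators in~\eqref{eq:first} now certifies $-\sZ_1\sX_1\sZ_2\sX_2\sZ_3\sX_3$. It also certifies the product over $m$ of the $\sX_m(\{1,2\},R)$, and the square of each of them, for every $R\neq\emptyset$.

Next we apply $\Ext_R$. For fixed $J$, any fixed word in the operators $\sZ_m(J,R)$, $\sX_m(J,R)$ and $\sZ_m^0(J,R)$ is a tensor product over the parties of $\cB$. Each of these parties is blind to some column $k\in\cK$, so $\Ext_R$ returns the same word at $R=\emptyset$. Applied to the three operators in~\eqref{eq:first} that depend on $R$, this certifies
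\begin{equation}\label{eq:partners}
 \Ext_R[c_m]\,\sX_m,\qquad -\Ext_R[b_m]\,\sZ_m,\qquad -\Ext_R[b_m]\,\sZ^0_m .
\end{equation}
We also apply it to the product and the squares just obtained. Altogether, the operators
\begin{equation}\label{eq:relations}
 \sX_1\sX_2\sX_3,\qquad \sX_m^2,\qquad \sZ_m^{-1}\sZ^0_m,\qquad -\sZ_1\sX_1\sZ_2\sX_2\sZ_3\sX_3
\end{equation}
are certified.

By~\eqref{eq:partners}, each of $\sX_m$, $\sZ_m$ and $\sZ_m^0$ has a partner acting on $\cA$. Lemma~\ref{lem:normal} thus applies to the group generated by these operators and $-\Id$, and we compute in its quotient. There $\sZ_m=\sZ^0_m$. These are involutions with product $\Id$, because $\gamma_1+\gamma_2+\gamma_3=\emptyset$, so $\sZ_3=\sZ_2\sZ_1$. Likewise $\sX_3=\sX_2\sX_1$. Moreover, $\sZ_3$ and $\sX_3$ commute, as they act on disjoint sets of parties. The last relation in~\eqref{eq:relations} becomes
\begin{equation}
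 -\Id=\sZ_1\sX_1\,\sZ_2\sX_2\,(\sX_2\sX_1)(\sZ_2\sZ_1)=\sZ_1\,(\sX_1\sZ_2\sX_1\sZ_2)\,\sZ_1 .
\end{equation}
Since $n\leq13$, all the words involved have length bounded independently of $L$ and $r$. Writing $[g,h]=ghg^{-1}h^{-1}$, we have shown the following.

\begin{proposition}\label{prop:magic}
The tests~\eqref{eq:tests} certify $-[\sZ^0_2,\sX_1]$ at cost $\cO(1)$.
\end{proposition}

For $r\leq L-7$ we have $n=1$, and the list~\eqref{eq:tests} consists of twelve tests.

\section{Self-testing against classical communication}\label{sec:comm}

Proposition~\ref{prop:magic} concerns settings that the devices can easily tell apart from $\mathbf X$ and $\mathbf Z$. To connect the two, we follow the single-party commutator
\begin{equation}
 C_e(\bx,\bx')=[\tO_e(\bx),\tO_e(\bx')],\qquad C_e(\mathbf Z,\mathbf X)=\kappa_e,
\end{equation}
through a sequence of moves of two kinds.

A \emph{reset} at $e$ changes $\bx$ or $\bx'$ on the parties to which $e$ is blind. It leaves $C_e(\bx,\bx')$ unchanged.

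A \emph{link} between distinct parties $e$ and $g$ consists of a test $\tS$ in the setting $\bx$ and a test $\tS'$ in the setting $\bx'$ whose supports meet exactly in $\{e,g\}$. It certifies
\begin{equation}
 \tS\tS'\tS\tS'=C_e(\bx,\bx')\,C_g(\bx,\bx').
\end{equation}
Links are the usual way of propagating anticommutation through a graph state~\cite{McKague,Meyer26}. By alternating them with resets, we can also rewrite the settings, one blind region at a time. Multiplying the links of a sequence with alternating exponents, we see that $\ell$ links certify $C_{\rm start}\,C_{\rm end}^{\pm1}$ at cost $4\ell$, with exponent $+1$ for odd $\ell$.

Suppose that $\bx'=\mathbf X$, and that $\bx$ equals $Z$ on a simple cycle $\Gamma$ which is a boundary. Then any two edges $e,g$ of $\Gamma$ can be linked. Indeed, if $U$ is the vertex set of one of the two arcs of $\Gamma$ between them, then $\delta U\cap\Gamma=\{e,g\}$, and we use $\tS(\bx;\Gamma,\emptyset)$ and $\tS(\mathbf X;\emptyset,U)$. We call this a \emph{cycle link}.

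Any two edges of the torus lie in a planar grid, obtained by removing a column of horizontal edges and a row of vertical edges. The grid is 2-connected, so the two edges lie on a common simple cycle in it. Hence any two parties can be linked in the settings $(\mathbf Z,\mathbf X)$. Fix a party $t\notin\cA\cup\cB$. A single link, and a closed sequence of three links, certify
\begin{equation}\label{eq:kappa}
 \kappa_e\kappa_t\quad(e\neq t)\qquad\text{and}\qquad\kappa_t^2
\end{equation}
at cost at most $12$. Appendix~\ref{app:erase} gives the longer sequence that we need.

\begin{lemma}\label{lem:erase}
Let $T\neq\emptyset$ and $e=\beta_{1,\min T}$. A sequence of resets and $\cO(L/c)$ links leads from $C_e(\bx^0,\bx[\emptyset,\emptyset;1,T])$ to $\kappa_t$.
\end{lemma}

The only parties on which both $\sZ^0_2$ and $\sX_1$ act are the switches $e_k=\beta_{1,k}$. At $e_k$, the factor of $\sZ_2^0$ is $\tO_{e_k}(\bx^0)$. By~\eqref{eq:Xdef}, the factor of $\sX_1$ is a product $\omega_k$ of the observables $\tO_{e_k}(\bx[\emptyset,\emptyset;1,T])$ with $\min T=k$, each occurring once. If $\nu_k$ is their number, then
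\begin{equation}\label{eq:split}
 [\sZ^0_2,\sX_1]=\prod_{k\in\cK}\bigl[\tO_{e_k}(\bx^0),\omega_k\bigr],\qquad \sum_{k\in\cK}\nu_k=2^n-1 .
\end{equation}

Fix $k$, and consider the group generated by these $\nu_k+1$ observables and by the central element $\kappa_t$. Each observable is the factor at $e_k$ of a test that acts trivially on $t$, so it has a partner. For the factors of $\omega_k$ this is a test (a). For $\tO_{e_k}(\bx^0)$ it is the test (b) with $m=2$, $T=\emptyset$ and $R=\{k'\}$, where $k'\in\cK$ is a column to which $e_k$ is blind. Lemma~\ref{lem:normal} therefore applies.

In the quotient, $\kappa_t^2=\Id$ by~\eqref{eq:kappa}. By Lemma~\ref{lem:erase}, moving $\tO_{e_k}(\bx^0)$ past any factor of $\omega_k$ produces $\kappa_t$. Thus $[\tO_{e_k}(\bx^0),\omega_k]\,\kappa_t^{\nu_k}$ is certified. We multiply over $k$ and use that $2^n-1$ is odd, which certifies $[\sZ^0_2,\sX_1]\,\kappa_t$. Proposition~\ref{prop:magic} then certifies $-\kappa_t$, and~\eqref{eq:kappa} shows that
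\begin{equation}\label{eq:cost}
 -\kappa_e\ \text{ is certified at cost }\ \cO(L/c)\ \text{ for every party } e .
\end{equation}

Let $\mathcal M_r$ be the protocol consisting of the tests~\eqref{eq:tests}, the tests in the links used above, the stars in the setting $\mathbf X$ and the plaquettes in the setting $\mathbf Z$. It has $\cO(L^2)$ tests. Proposition~\ref{prop:criterion} gives our main result.

\begin{result}\label{res:main}
For every $L\geq16$ and $r\leq r^\star(L)$, the protocol $\mathcal M_r$ self-tests the toric code subspace against classical communication up to distance $r$, using only single-qubit Pauli measurements.
\end{result}

It was noted in~\cite{Froes} that nothing can be certified once every party knows every input, which happens at $r=L$. For even $L$, a second obstruction appears one step earlier. At $r=L-1$, every horizontal edge sees every vertical edge, and the Pauli statistics of the vertical edges alone turn out to be classical. In Appendix~\ref{app:simulation} we use this to prove the converse of Result~\ref{res:main}.

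\begin{result}\label{res:converse}
For $r>r^\star(L)$, no protocol with single-qubit Pauli measurements self-tests the toric code subspace. For $r\geq L$, no protocol does, whatever its measurements.
\end{result}

Let $L_{\min}(r)$ be the smallest size of a toric code that can be self-tested against communication up to distance $r$. The two results give
\begin{equation}
\begin{aligned}
 L_{\min}(r)&=r+1 &&\text{for even } r\geq16,\\
 r+1\leq L_{\min}(r)&\leq r+2 &&\text{for odd } r\geq15,
\end{aligned}
\end{equation}
where $r+2$ is the exact value for Pauli protocols in the second line. They also give $L_{\min}(r)\leq16$ for $r\leq14$. Hence $L_{\min}(r)<2r+2$ for all $r\geq8$.

\section{Noise robustness}\label{sec:noise}

Every step above is an identity between products of tests, so the cost of a certificate also controls its error. Inserting~\eqref{eq:cost} into Proposition~\ref{prop:criterion} yields the following bound.

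\begin{proposition}
There is an absolute constant $C$ such that, for $L\geq16$ and $r\leq r^\star(L)$, every PE that $\epsilon$-simulates the RE on $\mathcal M_r$ admits a product $\Phi$ of local isometries with
\begin{equation}
 \bigl\lVert(\Id-\Pi_{\mathcal C})\Phi\ket\Psi\bigr\rVert\leq C\,\frac{L^2}{L-r}\sqrt\epsilon .
\end{equation}
\end{proposition}

For $r\leq(1-\eta)L$ with fixed $\eta>0$, this is $\cO(L\sqrt\epsilon)$. At the threshold, it has the same scaling as the bound that~\cite{Froes} obtains for $r\leq(L-3)/6$. We have not optimized the constant. Our certificates grow exponentially with $n$, so the prefactor is very large for the last few values of $r$, while $n=1$ suffices for $r\leq L-7$.

\section{Surface codes}\label{sec:surface}

The three paths lie in a planar patch, so they can also be drawn on a surface code~\cite{BK}. In doubled coordinates, the code of distance $L$ has its parties at the points $(a,b)$ with $a+b$ odd, $-1\leq a\leq2L-3$ and $0\leq b\leq 2L-2$. Its vertices are the $(i,j)$ with $0\leq i\leq L-2$ and $0\leq j\leq L-1$. The edges in the two outer columns have a single endpoint and form the rough boundaries. Stars and plaquettes are truncated to the existing edges. Neighbors again differ by $(\pm1,\pm1)$, and the distance is $\max\{|a-a'|,|b-b'|\}$.

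We take $M=L-2$ and $\cK=\{2\}$. Every party of $\cA$ is then at distance at least $2L-17$ from row $2M-2$, and every party of $\cB$ is at least that far from column $2$. For $L\geq16$ and $r\leq L-2$, this distance exceeds $r$. Lemma~\ref{lem:geometry} and Proposition~\ref{prop:magic} therefore hold with the same proofs. Appendix~\ref{app:surface} gives the planar versions of~\eqref{eq:kappa} and Lemma~\ref{lem:erase}, both at cost $\cO(1)$, and the deduction of~\eqref{eq:cost} from them is unchanged. In the other direction, for $r\geq L-1$ everyone sees the input of the central party, whose qubit can then be replaced by classical data (Appendix~\ref{app:simulation}).

\begin{result}\label{res:surface}
The surface code of distance $L\geq16$ can be self-tested against classical communication up to distance $r$ if and only if $r\leq L-2$. In that range Pauli measurements suffice, and the noise robustness is $\cO(L\sqrt\epsilon)$.
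\end{result}

\section{Discussion}

We have determined how far inputs may travel before the toric code can no longer be self-tested. For $L\geq16$, the answer is exact for Pauli measurements, and exact for all measurements when $L$ is odd. For surface codes of distance at least $16$ it is exact for all measurements. In practice, this means that only pairs of devices at nearly maximal distance on the torus have to be isolated from each other, although a separate qubit is extracted from every device.

Two cases of the toric code remain open. Our paths do not fit on lattices with $L<16$, and for even $L$ we do not know whether non-Pauli measurements can reach $r=L-1$. Our results also say nothing about messages that depend on measurement outcomes, or about quantum communication. On the other hand, extrapolation, resets and links are not specific to the square lattice. They may give similar thresholds for cluster states and for other stabilizer codes.

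\appendix

\section{Proof of Proposition~\ref{prop:criterion}}\label{app:criterion}

\begin{proof}
We follow~\cite{McKague,Froes} except in the last step. Every test satisfies $\lVert(\Id-\tS)\ket\Psi\rVert\leq\sqrt{2\epsilon}$, and these errors add at most linearly under products of unitaries. Hence
\begin{equation}
 \lVert\{\widetilde Z_e,\widetilde X_e\}\ket\Psi\rVert=\lVert(\Id+\kappa_e)\ket\Psi\rVert\leq K\sqrt{2\epsilon}.
\end{equation}
Take the swap isometry $\Phi_e=\ket0\otimes\frac12(\Id+\widetilde Z_e)+\ket1\otimes\frac12\widetilde X_e(\Id-\widetilde Z_e)$. It satisfies $Z_e\Phi_e=\Phi_e\widetilde Z_e$ and
\begin{equation}
 X_e\Phi_e-\Phi_e\widetilde X_e=\tfrac12\bigl(-\ket0\otimes\Id+\ket1\otimes\widetilde X_e\bigr)\{\widetilde Z_e,\widetilde X_e\}.
\end{equation}
On $\ket\Psi$, the right-hand side has norm at most $K\sqrt\epsilon$, and isometries on other parties do not change this norm. Replacing the at most four factors of a star one at a time, and using the star and plaquette tests, we find
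\begin{equation}
 \lVert(\Id-A_v)\Phi\ket\Psi\rVert\leq(\sqrt2+4K)\sqrt\epsilon,\qquad
 \lVert(\Id-B_f)\Phi\ket\Psi\rVert\leq\sqrt{2\epsilon}.
\end{equation}
As $g$ ranges over the stars and plaquettes, the operators $(\Id-g)/2$ are commuting projectors, and $\Id-\Pi_{\mathcal C}\leq\sum_g(\Id-g)/2$. There are at most $L^2$ generators of each type, so
\begin{equation}
 \lVert(\Id-\Pi_{\mathcal C})\Phi\ket\Psi\rVert^2\leq\frac14\sum_g\lVert(\Id-g)\Phi\ket\Psi\rVert^2\leq L^2\epsilon\,(1+2\sqrt2K+4K^2).
\end{equation}
This is at most $(2K+1)^2L^2\epsilon$. The argument also applies to the surface code.
\end{proof}

\section{Proof of Lemma~\ref{lem:erase}}\label{app:erase}

\subsection{Toric code}

Let $Q$ be the set of edges of $P_1$ other than the first and the last. Those in the first half lie in rows $0,1,2$, and there is exactly one, called $u_a$, in each column $1\leq a\leq2M-3$. The edge $u_1$ is in row $2$, the edge $u_3$ is in row $0$, and $u_a$ is in row $1$ for even $a$. The edges of $Q$ in the second half lie in columns $2M-2$, $2M-1$ and $2M$, all three of which occur. There is exactly one, called $w_b$, in each row $3\leq b\leq2M-1$. Recall that $2M-L\in\{12,13\}$.

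\begin{lemma}\label{lem:connected}
Join two edges of $Q$ when they are blind to each other. The resulting graph is connected and has diameter at most $10$.
\end{lemma}
\begin{proof}
For $b\in\{0,1,2\}$, the edge $w_{L+b}$ is blind to all of row $b$. If $c\geq2$, then $w_{L+1}$ is blind to all three rows. If $c=1$, then $L$ is odd, so $u_{L+1}$ and $u_{L+3}$ lie in row $1$. In that case the graph contains the paths
\begin{equation}
 w_{L+2},\ u_1,\ u_{L+1},\ w_{L+1}\qquad\text{and}\qquad w_L,\ u_3,\ u_{L+3},\ w_{L+1}.
\end{equation}
In both cases, every edge of $Q$ in the first half is within four steps of $w_{L+1}$. An edge of $Q$ in the second half, in column $a$, is blind to $u_{a-L}$, and so is within five steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:erase}]
We start at $e$ with $\bx=\bx^0$ and $\bx'=\bx[\emptyset,\emptyset;1,T]$. Let $k'\in\cK$ be a column to which $e$ is blind. A first reset changes $\bx$ to $\bx[\{2\},\{k'\};2,\emptyset]$. In this setting we have the test
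\begin{equation}
 \tS_\ast=\tS\bigl(\bx;\gamma_2,U(\alpha_{2,k'})\bigr)
\end{equation}
of family (b). From now on, to \emph{reset $\bx'$} at a party means to set $\bx'$ to $X$ on all parties to which it is blind. To \emph{reset $\bx$} means the same with $Z$. A link from a party to itself is skipped.

\emph{Step 1: links inside $Q$.} Suppose that $\bx'$ equals $X$ outside $\Theta$ and on two edges $g,g'\in Q$. The set $U=U(g)+U(g')$ consists of interior vertices of $P_1$, and $\delta U\cap\Theta=\{g,g'\}$. Hence $\tS(\bx';\emptyset,U)$ is a test. Both $g$ and $g'$ lie in $\gamma_2$, and thus in the support of $\tS_\ast$.

Any other edge common to the two supports would lie outside $\Theta$ and join an interior vertex of $P_1$ to a vertex of $U(\alpha_{2,k'})$. The former has $j\leq1$ or $13\leq i\leq L-2$. The latter is $p$, or has $i\leq7$ and $3\leq j\leq5$. The only edge between such vertices is $y_1$, which lies in $\Theta$. The two tests therefore link $g$ and $g'$.

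\emph{Step 2: changing $\bx'$ to $\mathbf X$.} We keep $\bx$ fixed. By Lemma~\ref{lem:connected}, there is a walk of at most $20n$ steps in the graph on $Q$ that starts at $e$ and visits all the switches $\alpha_{1,k}$ and $\beta_{1,k}$. We reset $\bx'$ at every party of the walk. The current party always has input $X$ in $\bx'$, and after the reset so does the next one. Step~1 then links them.

By Lemma~\ref{lem:geometry}, every edge of $\Theta$ is blind to one of the visited switches. At the end of the walk we thus have $\bx'=\mathbf X$. This setting is not changed again.

\emph{Step 3: creating a cycle with inputs $Z$.} By Step~1, we link to an edge of $Q$ in the second half and in column $L+12$, which is either $2M$ or $2M-1$. We reset $\bx$ there. This puts $Z$ on column $12$, and in particular on the edge joining the vertex $(6,1)$ of $P_1$ to the vertex $(6,2)$ of $P_3$.

This edge and the parts of $P_1$ and $P_3$ from these vertices to $q$ form a simple cycle $\Gamma$ in the planar patch. It avoids $y_1$ and $y_3$, so $\bx$ equals $Z$ on it. It contains $u_{14}$ and the whole second half of $P_1$, including the current party. Later resets only introduce inputs $Z$, so cycle links along $\Gamma$ remain available.

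\emph{Step 4: changing $\bx$ to $\mathbf Z$.} Using cycle links along $\Gamma$, we visit $w_L$, $w_{L+1}$ and $w_{L+2}$, and reset $\bx$ at each of them. Now $\bx$ equals $Z$ on rows $0,1,2$, whose edges form a ladder around the torus. We link along $\Gamma$ to $u_{14}$, which lies in this ladder.

Any two edges of the ladder lie in a planar $2\times L$ grid, obtained by removing the two horizontal edges of some other column. This grid is 2-connected, so the two edges admit a cycle link. The ladder has an edge in every column, and each party is blind to $2c-1$ consecutive columns. By visiting $\lceil2L/(2c-1)\rceil$ suitably spaced edges of the ladder and resetting $\bx$ at each, we reach $\bx=\mathbf Z$.

A last link leads to $t$. The total number of links is $\cO(n+L/c)=\cO(L/c)$.
\end{proof}

\subsection{Surface code}\label{app:surface}

Here $M=L-2$, $\cK=\{2\}$ and $r\leq L-2$. The edges with two endpoints form a 2-connected planar grid, and we choose $t\notin\cA\cup\cB$ among them. Cycle links give~\eqref{eq:kappa} for these edges. An edge on a rough boundary is linked to a vertical edge by its star and by one of its truncated plaquettes. Since $\kappa_t^2$ is certified, Eq.~\eqref{eq:kappa} holds for all parties at cost $\cO(1)$.

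For Lemma~\ref{lem:erase}, write $\alpha=\alpha_{1,2}\in\cA$ and $\beta=\beta_{1,2}\in\cB$. The party $\beta$ is blind to all of $\cA$, and $\alpha$ is blind to all of $\cB$. We start at $\beta$, and the first reset and Step~1 are as above. The sequence then continues as follows.
\begin{enumerate}
\item Reset $\bx'$ at $\beta$, link to $\alpha$ by Step~1, and reset $\bx'$ there. Now $\bx'=\mathbf X$.
\item Link back to $\beta$ by Step~1 and reset $\bx$. Now $\bx$ equals $Z$ on all of $\Theta$.
\item Link along $\gamma_2$ to $u_3$, which lies in row $0$, and reset $\bx$. Now $\bx$ equals $Z$ on all rows $b\geq L-1$.
\item Link along $\gamma_2$ back to $\beta$. This edge lies in the grid spanned by the vertices with $j\geq L-3$, which is 2-connected and carries only inputs $Z$.
\item Link within that grid to an edge in the top row $2L-2$, and reset $\bx$. This covers all rows $b\leq L-1$, so $\bx=\mathbf Z$. Finally, link to $t$.
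\end{enumerate}
The sequence has at most six links.

\section{Simulation with separable states}\label{app:simulation}

Let $\rho$ be the maximally mixed state on $\mathcal C$. A PE that reproduces the full statistics of the reference measurements on $\rho$ reproduces every submeasurement that is constant over $\mathcal C$.

\begin{lemma}\label{lem:cheat}
Suppose that a set $F$ of parties has the following properties.
\begin{enumerate}
\item Every party outside $F$ is within distance $r$ of every party in $F$.
\item The statistics of the reference measurements on $\rho$, restricted to $F$, have a local hidden variable model.
\item Some star and some plaquette have exactly one common edge in $F$.
\end{enumerate}
Then no protocol with these reference measurements self-tests $\mathcal C$.
\end{lemma}
\begin{proof}
All parties share the hidden variable, which we may take to determine the outputs in $F$ from the inputs in $F$. For each possible list of inputs and outputs in $F$, the remaining parties also share one copy of the corresponding conditional state of their qubits. By item~1 they know which list occurred, and they measure that copy honestly. This reproduces the statistics of $\rho$ with a state that is separable between $F$ and the rest.

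Local isometries and partial traces preserve separability. If the extracted state were supported on $\mathcal C$, then $\mathcal C$ would contain a vector that is a product across this cut. Its factor on $F$ would be an eigenvector of the restriction to $F$ of every stabilizer. This is impossible, because two of these restrictions anticommute by item~3 (see also~\cite{Makuta}).
\end{proof}

\begin{proof}[Proof of Result~\ref{res:converse} and of the converse in Result~\ref{res:surface}]
A single party always satisfies items~2 and~3, whatever its measurements. On the torus, it satisfies item~1 when $r\geq L$. On the surface code, the central party at $(a,b)=(L-2,L-1)$ satisfies item~1 when $r\geq L-1$.

It remains to treat Pauli measurements on the torus with $L$ even and $r=L-1$. Let $F$ be the set of vertical edges. Both coordinates of a horizontal and a vertical edge differ by odd numbers. Their distance is therefore odd and at most $L-1$, which gives item~1. An overlapping star and plaquette share exactly one vertical edge, which gives item~3.

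For item~2, consider a stabilizer $Z(\gamma)X(\delta U)$ supported on $F$. The boundary $\gamma$ has no horizontal edges, so it bounds a union of vertical strips of faces and consists of an even number of closed vertical lines. The cut $\delta U$ has no horizontal edges, so $U$ is a union of horizontal lines of vertices and $\delta U$ consists of an even number of full rows of vertical edges. Each vertical line meets each such row once, so $|\gamma\cap\delta U|$ is a multiple of $4$. The stabilizer is thus a Pauli string with sign $+1$.

Let $G_F$ be the group of these strings. A Pauli string on $F$ has expectation value $1$ in $\rho$ if it lies in $G_F$, and $0$ otherwise. As hidden variable, take a Pauli string $\Lambda$ on $F$, chosen uniformly among those that commute with all of $G_F$. Party $e$ outputs $+1$ if its measured Pauli operator commutes with $\Lambda_e$, and $-1$ otherwise. The product of the outputs in any submeasurement is then $+1$ or $-1$ according to whether the measured string commutes with $\Lambda$. By symplectic duality, its mean is $1$ if the string lies in $G_F$, and $0$ otherwise. These means determine the distribution of the outputs, which proves item~2.
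\end{proof}

\end{document}
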